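\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}
\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{facts}[theorem]{Facts}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\bar{\mathbb{Q}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\simc}{\mathrm{sc}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\pin}{\mathrm{pin}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}
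\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Cyclotomic splitting fields for reductive groups]{Cyclotomic splitting fields for solvable subgroups of reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every homomorphism from a finite solvable group of order $n$ to a split reductive group is defined, up to conjugacy, over any field containing a primitive $n$-th root of unity. For $\GL_N$ this is a theorem of Schur, and for $\PGL_N$ it is due to Reynolds. The proof uses no classification of finite subgroups. We also show the following:
\begin{itemize}
\item The same statement holds for $L$-groups;
\item Every discrete local Langlands parameter of a semisimple group is defined over an explicit cyclotomic field, in every residue characteristic; and
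\item A fixed-point-free action of an elementary abelian $p$-group on a semisimple Lie algebra determines a canonical split form over $\Q(\mu_{2p})$.
\end{itemize}
Known examples show that solvability cannot be dropped, and that the order cannot be replaced by the exponent.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper, we study whether the classical theorems on cyclotomic splitting fields of finite groups survive when $\GL_N$ is replaced by an arbitrary reductive group. We prove that they do for all solvable groups, and we observe that they do not for finite groups in general. The main application is to local Langlands parameters.

We first fix the setting. Let $G$ be a split connected reductive group over a field $k$, with a pinning. Let $\Gamma$ be a finite group of order $n$ acting on $G$ by pinned automorphisms. A \emph{section} over a field $K\supset k$ is a homomorphism $\rho:\Gamma\to G(K)\rtimes\Gamma$ which splits the projection to $\Gamma$. When the action is trivial, a section is just a homomorphism $\Gamma\to G(K)$.

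\subsection{Motivation}
In \cite{Sc06}, Schur proved that every complex representation of a solvable group of order $n$ can be written over $\Q(\mu_n)$. Brauer extended this to all finite groups \cite{Br45}, and Reynolds obtained the same conclusion for projective representations \cite{Re65}. These are the cases $G=\GL_N$ and $G=\PGL_N$ of the following splitting field problem.

\vspace{3mm}
\noindent{\bf Problem}
Is every section over $\C$ conjugate under $G(\C)$ to a section over $\Q(\mu_n)$, or at least over some cyclotomic field?
\vspace{3mm}

For $\GL_N$, characters show at once that the conjugacy class of $\rho$ is defined over $\Q(\mu_n)$, and only the Schur index is at issue. For general $G$, characters do not determine the conjugacy class \cite{La94}. It is then not even clear that $\Gal(\Qb/\Q)$ permutes the classes through an abelian quotient.

We have not seen the problem formulated for all $G$, but several cases have been studied. A supersolvable group normalizes a maximal torus by the theorem of Borel--Serre \cite{BS53}, \cite{BM55}; together with the Tits group \cite{Ti66}, this gives a cyclotomic field of definition. For even orthogonal groups the problem involves discriminants of invariant quadratic forms. By work of Nebe and of Roth, the resulting discriminant fields are abelian over $\Q$ when $\Gamma$ is solvable (see \cite{BNP}). Friedlander--Mislin \cite{FM88} compared conjugacy classes of solvable subgroups in different characteristics, and Broto--M\o ller--Oliver \cite{BMO12} used homotopy theory to show that the fusion of $p$-subgroups in $G(\F_q)$ is governed by congruence conditions on $q$. For arbitrary solvable subgroups of spin groups or of groups of type $E$, we know of no earlier answer, even with an unspecified cyclotomic field.

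\subsection{The splitting field theorem}
Our main result solves the problem for solvable groups.

\begin{thm}[Theorem \ref{thm:fields}]\label{thm:A}
Assume that $\Gamma$ is solvable and that $k$ contains a primitive $n$-th root of unity. Let $K\supset k$ be algebraically closed. Then every section over $K$ is $G(K)$-conjugate to a section over $k$.
\end{thm}

For example, a solvable subgroup of order $n$ of $E_8(\C)$ is conjugate to a subgroup of the split group $E_8(\Q(\mu_n))$, and a solvable subgroup of order $n$ of $G(\bar\F_q)$ is conjugate to a subgroup of $G(\F_q)$ whenever $q\equiv1\bmod n$. The proof only requires the image of $\rho$ in $\Aut(G^{\ad})$ to be solvable.

Two limitations are explained in Subsection \ref{sub:counter}. First, a computation of Nebe--Parker \cite{NP23} gives a homomorphism from the Janko group $J_1$ to $\SO_{56}$ which is defined over no cyclotomic field. So the problem has a negative answer for general finite groups. Second, $n$ cannot be replaced by the exponent of $\Gamma$, even for $2$-groups.

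\subsection{Langlands parameters}
Let $F$ be a non-archimedean local field with Weil group $W_F$. Let ${}^LG=\widehat G\rtimes\Gal(F'/F)$ be the $L$-group of a connected reductive $F$-group which splits over a finite Galois extension $F'$. We regard $\widehat G$ as a split group over $\Q$.

\begin{thm}[Theorem \ref{thm:param}]\label{thm:B}
Let $\varphi:W_F\times\SL_2(\C)\to{}^LG(\C)$ be a Langlands parameter such that $\varphi(W_F)$ is finite of order $n$. Then $\varphi$ is $\widehat G(\C)$-conjugate to a parameter defined over $\Q(\mu_n)$. In particular, every discrete parameter of a semisimple group is defined over a cyclotomic field.
\end{thm}

There is no condition on the residue characteristic or on the ramification of $F'/F$. Theorem \ref{thm:A} also applies directly to inertial types.

\subsection{Fixed-point-free actions}
We now explain the proof of Theorem \ref{thm:A}.

\vspace{3mm}
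\noindent{\bf The induction}
The image of $\rho$ in $\Aut(G^{\ad})$, if nontrivial, has a nontrivial normal elementary abelian $p$-subgroup $A$. We replace $G$ by the connected centralizer of $A$. This forces us to work with extensions of $\Gamma$ by a reductive group which are not given as semi-direct products. In Section \ref{sec:ext} we attach to each such extension an obstruction class $\kappa$, and the induction runs over the extensions with $\kappa=0$.

\vspace{3mm}
\noindent{\bf When no torus is stable}
The difficulty is that a solvable group need not normalize any nontrivial torus, as the tetrahedral subgroup of $\PGL_2$ shows. The essential case is that in which $A$ fixes no nonzero vector of $\g$. Then $\g$ is the direct sum of the Lie algebras of the tori $(G^U)^\circ$, where $U$ runs over the subgroups of index $p$ in $A$. Decompositions of this kind are familiar from the work of Hesselink \cite{He82} and from the theory of orthogonal decompositions and their invariant lattices \cite{KT94}. We show that the cocharacter lattices of these tori span a rational form of the Lie algebra.

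\begin{thm}[Theorem \ref{thm:can}]\label{thm:C}
Let $G$ be an adjoint semisimple group over $\Qb$, and let $A\subset\Aut(G)$ be an elementary abelian $p$-group with $\g^A=0$. There is a unique $\Q(\mu_{2p})$-form of $G$ in which every $A$-stable torus is rational and split. This form is split, and every automorphism normalizing $A$ is rational.
\end{thm}

It remains to lift these automorphisms to the simply connected cover, which could a priori introduce non-cyclotomic radicals. We exclude this by showing that a Sylow $p$-subgroup acts on a rational Chevalley basis through roots of unity (Proposition \ref{prop:mono}). A corestriction argument then gives the exact field $\Q(\mu_n)$.

\subsection{Future directions}
We leave two questions open.

\vspace{3mm}
\noindent{\bf Question A}
For an arbitrary finite group $\Gamma$, is every section over $\C$ conjugate to a section over a solvable extension of $\Q$?

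\vspace{3mm}
\noindent{\bf Question B}
If the characteristic $\ell$ divides $n$, does Theorem \ref{thm:A} hold for completely reducible sections, with $n$ replaced by its prime-to-$\ell$ part?

\subsection{Notation and conventions}
Until Subsection \ref{sub:fields}, $k\subset\Qb\subset\C$ is a number field, $\Gal_k=\Gal(\Qb/k)$, and algebraic groups are identified with their $\Qb$-points. Write $\chi:\Gal_\Q\to\widehat\Z^\times$ for the cyclotomic character and $\chi_p$ for its $p$-component. A diagonalizable $k$-group $D$ is \emph{split} if $\Gal_k$ acts trivially on its characters. In that case $\sigma\in\Gal_k$ acts on $D_{\tors}$ by the $\chi(\sigma)$-th power, and all closed subgroups of $D$ are defined over $k$ and split.

We write $G^{\ad}$ for the adjoint group of $G$ and $G^{\simc}$ for the simply connected cover of $G^{\ad}$. Gothic letters denote Lie algebras. For a torus $S$ we embed $X_*(S)$ in $\Lie S$ by differentiation.

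Let $G$ be split, and adjoint or simply connected, with a $k$-pinning. We identify $\Out(G)$ with the group of pinned automorphisms. The \emph{extended Tits group} is the finite subgroup of $G(k)\rtimes\Out(G)$ generated by $\Out(G)$ and the Tits lifts of the elements of the Weyl group.

\section{Cyclotomic extensions}\label{sec:ext}

In this section $\Gamma$ is a finite group and $\mu_{|\Gamma|}\subset k$. For $\sigma\in\Gal_k$ put
$$w(\sigma)=w_\Gamma(\sigma):=(\chi(\sigma)-1)/|\Gamma|\in\widehat\Z.$$
An \emph{extension of $\Gamma$ by $D$} over $k$ is an exact sequence $1\to D\to E\to\Gamma\to1$ of linear algebraic $k$-groups, with $\Gamma$ constant. A \emph{section} is a homomorphism $\Gamma\to E(\Qb)$ splitting the projection. It is \emph{rational} if it takes values in $E(k)$.

\subsection{The obstruction class}
Let $E$ be an extension of $\Gamma$ by a split diagonalizable group $D$. The following construction rests on the classical averaging of a factor set.

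\begin{definition}\label{def:kappa}
A \emph{torsion lifting} is a family of lifts $s_x\in E$ of the elements $x\in\Gamma$ such that
$c(x,y):=s_xs_ys_{xy}^{-1}$ lies in $D_{\tors}$ for all $x,y$. Torsion liftings exist because $D/D_{\tors}$ is a $\Q$-vector space. Put
$$b(x):=\prod_{\gamma\in\Gamma}c(x,\gamma),\qquad
a_\sigma(x):=\sigma(s_x)\,s_x^{-1}\,b(x)^{-w(\sigma)}.$$
Write $\delta$ for the coboundary operator. The identity
\begin{equation}\label{eq:cocycle}
c(x,y)\,c(xy,\gamma)=x(c(y,\gamma))\,c(x,y\gamma)
\end{equation}
gives $\delta b=c^{|\Gamma|}$. Also $\delta(\sigma(s)s^{-1})=\sigma(c)c^{-1}=c^{\chi(\sigma)-1}$. Hence $a_\sigma$ is a $1$-cocycle of $\Gamma$. We denote its class by
$$\kappa_\sigma(E)\in H^1(\Gamma,D),$$
and write $\kappa(E)=0$ if it vanishes for all $\sigma\in\Gal_k$.
\end{definition}

\begin{lemma}\label{lem:kappa}
\textup{(1)} The class $\kappa_\sigma(E)$ does not depend on the torsion lifting. If $\rho$ is a section, it is represented by $x\mapsto\sigma(\rho(x))\rho(x)^{-1}$.

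\textup{(2)} The formation of $\kappa_\sigma$ commutes with $k$-morphisms of extensions of $\Gamma$, with fibre products over $\Gamma$, with restriction to subgroups of $\Gamma$, and with pullback along surjections $\Gamma'\to\Gamma$ such that $\mu_{|\Gamma'|}\subset k$.

\textup{(3)} Suppose that $D$ is finite. Let $\phi_\sigma\in H^1(E,D)$ be the class of $y\mapsto\sigma(y)y^{-1}$. Then $\kappa_\sigma(E)=0$ if and only if $\phi_\sigma=w(\sigma)\cores_D^E(\id_D)$.
\end{lemma}

\begin{proof}
(1) Since $H^1(\Gamma,D/D_{\tors})=0$, two torsion liftings differ by conjugation by an element of $D$ and multiplication by a cochain $t:\Gamma\to D_{\tors}$. The first operation fixes $b$ and changes $\sigma(s)s^{-1}$ by a coboundary. The second multiplies $\sigma(s)s^{-1}$ by $t^{\chi(\sigma)-1}$, and multiplies $b$ by $t^{|\Gamma|}$ times the coboundary of $\prod_\gamma t(\gamma)$. In both cases $a_\sigma$ changes by a coboundary. A section is a torsion lifting with $b=1$.

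(2) The first two assertions are clear. Pullback along a surjection with kernel of order $m$ replaces $b$ by $b^m$ and $w$ by $w/m$. Now let $\Gamma'\subset\Gamma$ have index $m$, and write $\Gamma=\coprod_r\Gamma'r$. Multiplying \eqref{eq:cocycle} over $y\in\Gamma'$ and $\gamma=r$ gives, for $x\in\Gamma'$,
$$b_\Gamma(x)=b_{\Gamma'}(x)^m\,e\,x(e)^{-1},\qquad e:=\prod_{y,r}c(y,r).$$
The claim follows because $w_{\Gamma'}=m\,w_\Gamma$.

(3) The class $\cores_D^E(\id_D)$ is represented by $y\mapsto\prod_\gamma ys_\gamma s_{\bar y\gamma}^{-1}$, where $\bar y$ is the image of $y$ in $\Gamma$. This cocycle sends $y=ds_x$ to $d^{|\Gamma|}b(x)$, whereas $\sigma(y)y^{-1}=d^{\chi(\sigma)-1}\sigma(s_x)s_x^{-1}$. So $\phi_\sigma-w(\sigma)\cores_D^E(\id_D)$ is the inflation of $\kappa_\sigma(E)$. Inflation is injective on $H^1$.
\end{proof}

\begin{lemma}\label{lem:descent}
Suppose that $E$ is a $k$-subgroup of a $k$-group $H$, and that $D$ lies in a split $k$-torus $T\subset H$. Assume $\kappa(E)=0$, and let $s$ be a torsion lifting. Then there is $t\in T$ such that the elements $s'_x:=ts_xt^{-1}$ satisfy
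$$\sigma(s'_x)=b(x)^{w(\sigma)}s'_x\qquad(x\in\Gamma,\ \sigma\in\Gal_k).$$
In particular, every section of $E$ is $T$-conjugate to a homomorphism $\Gamma\to H(k)$.
\end{lemma}

\begin{proof}
We have $w(\sigma\tau)=w(\sigma)+\chi(\sigma)w(\tau)$, and therefore $a_{\sigma\tau}=a_\sigma\,\sigma(a_\tau)$. By assumption each $a_\sigma$ is a coboundary. So $\sigma\mapsto a_\sigma$ is a continuous Galois cocycle with values in the group of coboundaries, which we identify with $D/D^\Gamma$ by $z\mapsto(z^{-1}x(z))_x$. Hilbert's Theorem 90 for the split torus $T/D^\Gamma$ gives $t\in T$ such that $z_\sigma:=t^{-1}\sigma(t)$ lies in $D$ and $a_\sigma(x)=z_\sigma^{-1}x(z_\sigma)$. Then
$$\sigma(s'_x)=t\,z_\sigma\,a_\sigma(x)\,b(x)^{w(\sigma)}s_x\,z_\sigma^{-1}t^{-1}=b(x)^{w(\sigma)}s'_x.\qedhere$$
\end{proof}

\subsection{Extensions by reductive groups}
Let $H$ be an extension of $\Gamma$ by a split connected reductive $k$-group $G$ with centre $Z$. Fix a $k$-pinning of $G$ with Borel pair $(B,T)$. The stabilizer $H_{B,T}$ of $(B,T)$ in $H$ is an extension of $\Gamma$ by $T$. The stabilizer $H_{\pin}$ of the pinning is an extension of $\Gamma$ by $Z$. Through $H_{\pin}/Z$, the group $\Gamma$ acts on $G$ by pinned automorphisms, and $H/Z=G^{\ad}\rtimes\Gamma$ as $k$-groups.

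\begin{definition}
The extension $H$ is \emph{cyclotomic} if $\kappa(H_{B,T})=0$.
\end{definition}

This does not depend on $(B,T)$, since all Borel pairs over $k$ are $G(k)$-conjugate. The semi-direct product $G\rtimes\Gamma$ for a pinned action is cyclotomic, by Lemma \ref{lem:kappa}(1).

\begin{lemma}\label{lem:inj}
For the action of $\Gamma$ on $T$ given by $H_{B,T}$, the map $H^1(\Gamma,Z)\to H^1(\Gamma,T)$ is injective. Hence $H$ is cyclotomic if and only if $\kappa(H_{\pin})=0$.
\end{lemma}

\begin{proof}
The kernel is a quotient of $(T/Z)^\Gamma$. The simple roots form a basis of $X^*(T/Z)$ permuted by $\Gamma$, so $(T/Z)^\Gamma$ is a torus. The kernel is thus divisible and killed by $|\Gamma|$.
\end{proof}

\begin{lemma}\label{lem:transfer}
Let $H$ be cyclotomic. Let $\bar E\subset G^{\ad}\rtimes\Gamma$ be a $k$-subgroup which maps onto $\Gamma$ and satisfies $\bar E\cap G^{\ad}\subset T/Z$. Let $E$ and $E^{\simc}$ be its preimages in $H$ and in $G^{\simc}\rtimes\Gamma$. If $\kappa(E^{\simc})=0$, then $\kappa(E)=0$.
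\end{lemma}

\begin{proof}
Let $\pi:G^{\simc}\to G$ be the natural map. The formula $(g\rtimes x,h)\mapsto\pi(g)h$ defines a $k$-homomorphism $(G^{\simc}\rtimes\Gamma)\times_\Gamma H_{\pin}\to H$. It restricts to a morphism of extensions $E^{\simc}\times_\Gamma H_{\pin}\to E$. Now apply Lemmas \ref{lem:kappa}(2) and \ref{lem:inj}.
\end{proof}

\begin{proposition}\label{prop:levi}
Let $H$ be cyclotomic, and let $L$ be the centralizer in $G$ of a subtorus of $T$. Let $H'\subset H$ be a subgroup which maps onto $\Gamma$ and satisfies $H'\cap G=L$. Then $H'$ is defined over $k$ and is cyclotomic.
\end{proposition}

\begin{proof}
Let $E$ be the stabilizer of $(B\cap L,T)$ in $H'$, so that $E/T=\Gamma$ and $H'=LE$. The group $N_H(T)/T$ is the semi-direct product of the Weyl group and $\Gamma$, with trivial Galois action. So $E$ and $H'$ are defined over $k$. We must show $\kappa(E)=0$. By Lemma \ref{lem:transfer} we may assume that $G$ is simply connected and $H=G\rtimes\Gamma$.

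Let $\Gamma$ act on $T$ and on the roots through $E$. The Tits lifts give elements $s_x\in E(k)$, whose factor set is
$$c(x,y)=\prod_{\alpha>0,\ x^{-1}\alpha<0,\ y^{-1}x^{-1}\alpha>0}\alpha^\vee(-1)$$
by \cite[Lemma 2.1.A]{LS87}. Thus $a_\sigma=b^{-w(\sigma)}$, where
$$b(x)=\prod_{\alpha>0,\ x^{-1}\alpha<0}\alpha^\vee(-1)^{m(\alpha)},\qquad m(\alpha):=\#\{\gamma\in\Gamma:\gamma^{-1}\alpha>0\}.$$
If $|\Gamma|$ is odd, then $w(\sigma)\in2\widehat\Z$ and $a_\sigma=1$. Suppose that $|\Gamma|$ is even. The function $m$ is $\Gamma$-invariant and $m(\alpha)+m(-\alpha)=|\Gamma|$. So the set $R$ of roots with $m(\alpha)$ odd is stable under $\Gamma$ and under $-1$. Put $\lambda:=\sum_{\alpha\in R,\,\alpha>0}\alpha^\vee$. Then
$$\lambda-x\lambda=2\sum_{\alpha\in R,\ \alpha>0,\ x^{-1}\alpha<0}\alpha^\vee.$$
Hence $b(x)=r\,x(r)^{-1}$ with $r=\lambda(\sqrt{-1})$, and $a_\sigma$ is a coboundary.
\end{proof}

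\section{Fixed-point-free actions on semisimple groups}

\subsection{The canonical form}

\begin{facts}
Let $M$ be a connected reductive group over an algebraically closed field of characteristic different from $p$. We use the following standard results.
\begin{itemize}
\item[(F1)] If $U$ is a finite abelian $p$-group acting on $M$, then $(M^U)^\circ$ is reductive with Lie algebra $\mathfrak m^U$ \cite[A.8.10, A.8.12]{CGP15}.
\item[(F2)] If some automorphism of $M$ has finitely many fixed points, then $M$ is a torus \cite[10.12]{St68}.
\end{itemize}
In characteristic $0$ we also use:
\begin{itemize}
\item[(F3)] If $a$ is an automorphism of finite order and $S$ is a maximal torus of $(M^a)^\circ$, then $Z_M(S)$ is a maximal torus, and it lies in an $a$-stable Borel subgroup \cite[Theorem 1.1.A]{KS99}.
\item[(F4)] A finite $p$-group of automorphisms of $M$ stabilizes a maximal torus \cite{BS53}, \cite[Theorem 7.6]{BM55}.
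\end{itemize}
\end{facts}

In the rest of this section, $G\neq1$ is an adjoint semisimple group over $\Qb$, and $A\subset\Aut(G)$ is an elementary abelian $p$-group with $\g^A=0$. By (F2), $A$ is not cyclic. Let $N$ be the normalizer of $A$ in $\Aut(G)$, and put $k_p:=\Q(\mu_{2p})$.

For a subgroup $U\subset A$ of index $p$, the group $T_U:=(G^U)^\circ$ is a torus by (F1) and (F2). Its Lie algebra is the sum of the eigenspaces $\g_\psi$ for the characters $\psi$ of $A$ with kernel $U$. Hence $\g=\bigoplus_U\Lie T_U$, and
$$\g_0:=\bigoplus_U X_*(T_U)\otimes k_p$$
is an $N$-stable $k_p$-form of the vector space $\g$.

\begin{lemma}\label{lem:rank2}
If $G$ is simple and $|A|=p^2$, then $[\g_0,\g_0]\subset\g_0$.
\end{lemma}

\begin{proof}
Since $\Out(G)$ embeds in $S_3$, we can write $A=\langle a,a'\rangle$ with $a$ inner. Then $T:=(G^a)^\circ$ is a maximal torus, and $a\in T$ is killed by no root. Write $a=\lambda(\zeta_p)$ with $\lambda\in X_*(T)$. The point $\lambda/p$ lies on no affine root hyperplane. Moving it into the fundamental alcove, we find a coweight which is at least $1$ on each simple root and less than $p$ on the highest root. So the Coxeter number satisfies $h\le p$. On the other hand, $a'$ has no nonzero fixed vector in $X_*(T)$, so the rank $r$ is at least $p-1$. Now $h\ge r+1$ for every irreducible root system, with equality only in type $A_r$. Thus $G=\PGL_p$, and $a'$ is inner as well.

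Lift $a,a'$ to matrices $X,Y\in\GL_p$ of order $p$. They do not commute, since $\g^A=0$, so their commutator is a primitive $p$-th root of unity $\zeta$. In a suitable basis, $X=\operatorname{diag}(1,\zeta,\dots,\zeta^{p-1})$ and $Y$ is a cyclic permutation matrix. We have $(X^iY^j)^p=\pm1$, so every $X^iY^j$ is diagonalizable over $k_p$. Therefore every $T_U$ is split in the standard $k_p$-form of $\PGL_p$. This gives $\g_0\subset\mathfrak{pgl}_p(k_p)$, and equality holds by dimension.
\end{proof}

\begin{theorem}\label{thm:can}
There is a unique $k_p$-form of $G$ in which every $A$-stable torus is defined over $k_p$ and split. It is a split group, its Lie algebra is $\g_0$, and $N\subset\Aut(G)(k_p)$.
\end{theorem}

\begin{proof}
We first show that $[X_*(T_U),X_*(T_{U'})]\subset\g_0$ for $U\neq U'$. Put $V:=U\cap U'$ and $M:=(G^V)^\circ$. Let $Z_M$ be the connected centre of $M$, and let $M_j$ be its simple factors. The stabilizer of $M_j$ in $A$ fixes no nonzero vector of $\mathfrak m_j$, since the sum of the $A$-translates of such a vector would be a nonzero element of $\g^A$. By (F2), this stabilizer has non-cyclic image in $\Aut(M_j^{\ad})$. As $|A/V|=p^2$, the group $A/V$ stabilizes $M_j$ and acts faithfully on $M_j^{\ad}$. So Lemma \ref{lem:rank2} applies to $M_j^{\ad}$.

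For each $U''\supset V$ of index $p$ in $A$, we have
$$X_*(T_{U''})_\Q=X_*((Z_M^{U''})^\circ)_\Q\oplus\bigoplus_jX_*((M_j^{U''})^\circ)_\Q.$$
Hence $\g_0\cap\mathfrak m$ is the direct sum of a central subspace and the spaces $(\mathfrak m_j)_0$. It is therefore closed under the bracket. It contains $X_*(T_U)$ and $X_*(T_{U'})$, which proves the claim.

So $\g_0$ is a $k_p$-form of the Lie algebra $\g$. It defines a $k_p$-form of $G=\Aut(\g)^\circ$ for which the elements of $N$ are rational. A cocharacter is determined by its derivative, so all cocharacters of $T_U$ are rational and $T_U$ is split. An $A$-stable torus $S$ is generated by the subtori $(S^U)^\circ\subset T_U$, so it is rational and split too. By (F4), $G$ has a split maximal torus. Finally, the Lie algebra of any form as in the statement contains every $X_*(T_U)$, and so equals $\g_0$.
\end{proof}

We call this the \emph{canonical form}, and equip $G$ with it for the rest of the section.

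\begin{lemma}\label{lem:can}
\textup{(1)} Let $G_i$ be a simple factor of $G$, and let $A_i\subset\Aut(G_i)$ be the image of its stabilizer in $A$. Then $\g_i^{A_i}=0$, and the induced $k_p$-form of $G_i$ is the canonical form for $A_i$.

\textup{(2)} Every $a\in A$ stabilizes a Borel pair defined over $k_p$. If $a$ is inner, it lies in a split maximal torus.
\end{lemma}

\begin{proof}
(1) For the first claim, sum over translates as above. The $A$-translates of an $A_i$-stable torus of $G_i$ generate an $A$-stable torus of $G$. So every $A_i$-stable torus is rational and split.

(2) By (F4), $(G^a)^\circ$ has an $A$-stable maximal torus $S$. By (F3), $Z_G(S)$ is a maximal torus contained in an $a$-stable Borel subgroup. This torus is $A$-stable, hence split, so every Borel subgroup containing it is rational. An inner automorphism stabilizing a Borel pair lies in its torus.
\end{proof}

\subsection{Monomiality of $p$-subgroups}
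Fix a $k_p$-pinning of $G$, with maximal torus $T$ and extended Tits group $\cT\subset\Aut(G)(k_p)$. Note that conjugating $A$ by $G(k_p)$ does not change the canonical form.

\begin{proposition}\label{prop:mono}
Assume that $G$ is simple, and that $p\le3$ or $G$ is of type $A$. Let $P$ be a finite $p$-group with $A\subset P\subset N$. Then a $G(k_p)$-conjugate of $P$ is contained in $T_{\tors}\cT$.
\end{proposition}

\begin{proof}
By (F4), $P$ stabilizes a maximal torus, which is split by Theorem \ref{thm:can}. After conjugation we may assume that it is $T$. Write each $x\in P$ as $t_x\nu_x$ with $t_x\in T(k_p)$ and $\nu_x\in\cT$. Then $x\mapsto t_x$ is a $1$-cocycle with values in $T/T_{\tors}$.

\vspace{2mm}
\noindent{\bf The case $p\ge5$.}
Here $G=\PGL_m$, $P\subset G$, and $T$ is the diagonal torus. By Lemma \ref{lem:can}(2), each $a\in A$ has a lift to $\GL_m(k_p)$ of order dividing $p$. These lifts commute up to $p$-th roots of unity, so they generate a finite group $\tilde A$ of monomial matrices. Since $\g^A=0$, this group is irreducible, and so it permutes the coordinate lines transitively. After conjugating by $T(k_p)$, we may assume that the basis vectors lie in one $\tilde A$-orbit. The nonzero entries of the matrices in $\tilde A$ are then roots of unity. So the cocycle $x\mapsto t_x$ is trivial on the normal subgroup $A$. It therefore takes values in $(T/T_{\tors})^A$, which is trivial because $X_*(T)^A=0$.

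\vspace{2mm}
\noindent{\bf The case $p\le3$.}
Put $m:=|P|$, and choose $y\in T$ with $y^m=\prod_{x\in P}t_x$. Averaging the cocycle relation gives $t_x\equiv y\,x(y)^{-1}$ modulo $T_{\tors}$. Thus
\begin{equation}\label{eq:mono}
P\subset y\,T_{\tors}\cT\,y^{-1},\qquad y^m\in T(k_p).
\end{equation}
It suffices to show that $y\in T(k_p)T_{\tors}$. Since $G$ is adjoint, this follows if, for every root $\alpha$, the number $\lambda:=\alpha(y)$ is an element of $k_p^\times$ times a root of unity.

Extend the pinning to a Chevalley basis $(X_\beta)$ over $k_p$, and put $e_\beta:=\beta(y)X_\beta$. This is a Chevalley basis over $\Qb$.

\vspace{2mm}
\noindent{\bf Claim 1.} If $v$ is a non-archimedean valuation of $\Qb$ not above $p$, then $v(\lambda)\in v(k_p^\times)$.

Let $O$ be the valuation ring of $v$, and let $\Lambda$ be the $O$-span of $X_*(T)$ and the $e_\beta$. This is the Lie algebra of the adjoint Chevalley group scheme over $O$ attached to $(e_\beta)$, on which $A$ acts by \eqref{eq:mono}. Denote reduction to the residue field by a bar. Since $p$ is invertible in $O$, we have $\Lambda=\bigoplus_{\psi\neq1}\Lambda_\psi$ and $\bar\Lambda^A=0$.

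Choose $\psi$ such that the $\psi$-component $u$ of $e_\alpha$ has $\bar u\neq0$, and put $U:=\ker\psi$. By (F1) and (F2), $(\bar G^U)^\circ$ is a torus whose Lie algebra contains $\bar u$. The roots of the adjoint group $\bar G$ span the character lattice of any maximal torus, so $\operatorname{ad}\bar u$ has a nonzero eigenvalue. Hence $\operatorname{ad}u$ has an eigenvalue in $O^\times$. On the other hand $u=\lambda u_0$, where $u_0$ is the $\psi$-component of $X_\alpha$. We have $u_0\in\g_0\cap\Lie T_U=X_*(T_U)\otimes k_p$, so all eigenvalues of $\operatorname{ad}u$ lie in $\lambda k_p$. This proves Claim 1.

\vspace{2mm}
\noindent{\bf Claim 2.} We have $|\lambda|^2\in\Q$.

Let $\theta$ be the antilinear involution of $\g_\C$ defining the compact real form attached to $(e_\beta)$, so that $\theta(e_\beta)=-e_{-\beta}$. It commutes with $y\,T_{\tors}\cT\,y^{-1}$, and hence with $A$. So it preserves each $T_U$ and defines its compact real form. This means that $\theta$ acts by $-1$ on $X_*(T_U)$. Therefore $\theta$ preserves $\g_0$. Since $\theta(X_\alpha)=-|\lambda|^{-2}X_{-\alpha}$, we get $|\lambda|^2\in k_p\cap\mathbb R=\Q$. This proves Claim 2.

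\vspace{2mm}
The ring of integers of $k_p$ is $\Z[\sqrt{-1}]$ or $\Z[\zeta_3]$. It is a principal ideal domain whose units are roots of unity, and its unique prime $(\varpi)$ above $p$ has $|\varpi|^2=p$. Since $\lambda^m\in k_p^\times$, Claim 1 gives $\lambda^m=\zeta\varpi^j\lambda_0^m$ with $\lambda_0\in k_p^\times$, $j\in\Z$, and $\zeta$ a root of unity. By Claim 2, $p^j$ is an $m$-th power in $\Q$, so $m$ divides $j$. Then $\lambda/(\lambda_0\varpi^{j/m})$ is a root of unity.
\end{proof}

\subsection{Lifting to the simply connected cover}
Let $Z$ be the centre of $G^{\simc}$. The pinning gives an exact sequence of $k_p$-groups
$$1\to Z\to G^{\simc}\rtimes\Out(G)\to\Aut(G)\to1.$$
For $k\supset k_p$ and a homomorphism $f:\Gamma\to\Aut(G)(k)$, let $E(f)$ be the pullback of this sequence. It is an extension of $\Gamma$ by $Z$ over $k$. If $f$ is the inclusion of a subgroup, we write $E(\Gamma)$.

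The class $\kappa_\sigma(E(f))$ does not change when $f$ is conjugated by $g\in G(k)$. Indeed, conjugation by a lift $\tilde g\in G^{\simc}$ identifies the two extensions over $\Qb$, and changes $a_\sigma$ by the coboundary defined by $\tilde g^{-1}\sigma(\tilde g)\in Z$.

\begin{theorem}\label{thm:lift}
Let $\Gamma$ be a finite group with $\mu_{|\Gamma|}\subset k$, and let $f:\Gamma\to N$ be a homomorphism whose image contains $A$. Then $k_p\subset k$ and $\kappa(E(f))=0$.
\end{theorem}

\begin{proof}
The first assertion holds because $p^2$ divides $|A|$.

\vspace{2mm}
\noindent{\bf Step 1: reduction to a simple group and a Sylow subgroup.}
Let $G_i$ be the simple factors of $G$, with stabilizers $\Gamma_i\subset\Gamma$ and actions $f_i:\Gamma_i\to\Aut(G_i)$. Write $Z=\prod Z_i$. By Shapiro's lemma, the map $H^1(\Gamma,Z)\to\prod_iH^1(\Gamma_i,Z_i)$ is injective. It sends $\kappa_\sigma(E(f))$ to the classes $\kappa_\sigma(E(f_i))$. By Lemmas \ref{lem:can}(1) and \ref{lem:kappa}(2), we may assume that $G$ is simple and that $A\subset\Gamma\subset N$.

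Write $Z=Z_p\times Z_{p'}$, where $Z_p$ is the $p$-primary part. Let $\tilde S$ be an $A$-stable maximal torus of $G^{\simc}$. For a prime $\ell\neq p$, the group $\tilde S[\ell]^A$ is a quotient of $X_*(\tilde S)^A=0$. Hence $Z_{p'}^A=1$, and $H^1(\Gamma,Z_{p'})=0$ by inflation--restriction. Let $P\supset A$ be a Sylow $p$-subgroup of $\Gamma$. Restriction to $P$ is injective on $H^1(\Gamma,Z_p)$. So it suffices to show that
$$E:=E(P)/Z_{p'}$$
satisfies $\kappa(E)=0$. We may assume $Z_p\neq1$. Then $p\le3$ or $G$ is of type $A$, so by Proposition \ref{prop:mono} we may assume $P\subset T_{\tors}\cT$.

\vspace{2mm}
\noindent{\bf Step 2: the subgroup $A$.}
Put $k_1:=\Q(\mu_{|A|})$, so that $k_p\subset k_1\subset k$. We show that $\kappa(E(A))=0$ over $k_1$.

Let $a\in A$. By Lemma \ref{lem:can}(2), $E(\langle a\rangle)$ lies in the stabilizer of a rational Borel pair in the cyclotomic extension $G^{\simc}\rtimes\langle a\rangle$, formed with the action through $\Out(G)$. By Lemma \ref{lem:inj}, $\kappa(E(\langle a\rangle))=0$. Thus $\kappa_\sigma(E(A))$ vanishes on every cyclic subgroup.

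The image of $A$ in $\Out(G)$ is cyclic, so $A=A'\times\langle a\rangle$ with $A'$ acting trivially on $Z$. The restriction of $\kappa_\sigma(E(A))$ to $A'$ is a homomorphism $A'\to Z$, and is therefore zero. So the class is inflated from $A/A'$. It vanishes because its restriction to $\langle a\rangle\cong A/A'$ does.

\vspace{2mm}
\noindent{\bf Step 3: corestriction.}
For $\sigma\in\Gal_{k_1}$, let $\phi_\sigma\in H^1(E,Z_p)$ be as in Lemma \ref{lem:kappa}(3). Every $y\in E(P)$ has the form $t\nu$, where $t$ is a torsion point of the preimage of $T$ in $G^{\simc}$ and $\nu$ is in the extended Tits group of $G^{\simc}$. So $\sigma(y)y^{-1}=t^{\chi(\sigma)-1}$. The image of this element in $Z_p$ is $t_p^{\chi_p(\sigma)-1}$, where $t_p$ is the $p$-primary part of $t$. Choose $\sigma_0\in\Gal_{k_1}$ with $\chi_p(\sigma_0)=1+|A|$. Then
$$\phi_\sigma=\frac{\chi_p(\sigma)-1}{|A|}\,\phi_{\sigma_0}.$$
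Let $E_A\subset E$ be the preimage of $A$. By Step 2 and Lemma \ref{lem:kappa}(3), the restriction of $\phi_{\sigma_0}$ to $E_A$ is $\cores_{Z_p}^{E_A}(\id)$. Corestricting to $E$ gives $[P:A]\,\phi_{\sigma_0}=\cores_{Z_p}^E(\id)$. For $\sigma\in\Gal_k$ we conclude that
$$\phi_\sigma=\frac{\chi_p(\sigma)-1}{|P|}\,[P:A]\,\phi_{\sigma_0}=w_P(\sigma)\cores_{Z_p}^E(\id).$$
By Lemma \ref{lem:kappa}(3) again, $\kappa_\sigma(E)=0$.
\end{proof}

\section{The splitting field theorem}

\subsection{Sections of cyclotomic extensions}

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a finite group with $\mu_{|\Gamma|}\subset k$. Let $H$ be a cyclotomic extension of $\Gamma$ by a split connected reductive $k$-group $G$. Let $\rho$ be a section whose image in $\Aut(G^{\ad})$ is solvable. Then $\rho$ is $G$-conjugate to a rational section.
\end{theorem}

\begin{proof}
We use induction on $\dim G$. Let $Z$ be the centre of $G$, and fix a $k$-pinning with maximal torus $T$. If $\rho(\Gamma)$ acts trivially on $G^{\ad}$, then $\rho$ is a section of $H_{\pin}$, and Lemmas \ref{lem:inj} and \ref{lem:descent} apply.

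Otherwise, let $A$ be a minimal normal subgroup of the image of $\rho$ in $\Aut(G^{\ad})$. It is an elementary abelian $p$-group. Let $\Delta\subset\Gamma$ be its preimage. Let $C$ be the identity component of the preimage of $(G^{\ad})^A$ in $G$. Then $C$ is a connected reductive group normalized by $\rho(\Gamma)$, and $\dim C<\dim G$. Put
$$H_1:=C\rho(\Gamma).$$
The image of $\rho$ in $\Aut(C^{\ad})$ is a quotient of its image in $\Aut(G^{\ad})$, so it is solvable. It therefore suffices to show that, after conjugating $\rho$, the group $C$ is defined over $k$ and split, and $H_1$ is defined over $k$ and cyclotomic.

Choose a Borel pair $(B_C,S)$ of $C$, and let $E_1$ be its stabilizer in $H_1$. Then $E_1/S=\Gamma$ and $H_1=CE_1$. Since $\rho(\Delta)$ acts trivially on $C/(C\cap Z)$, we have $\rho(\Delta)\subset E_1$. Whenever we conjugate $\rho$ below, all these data are conjugated with it.

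\vspace{2mm}
\noindent{\bf Step 1: a Levi subgroup.}
After conjugation we may assume $S\subset T$. So $S$ is defined over $k$ and split. Put $L:=Z_G(S)$. By Proposition \ref{prop:levi}, $H_L:=LE_1$ is a cyclotomic extension of $\Gamma$ by $L$ over $k$.

\vspace{2mm}
\noindent{\bf Step 2: the group $E_2:=Z(L)E_1$.}
We claim that, after conjugating by $L$, the group $E_2$ is defined over $k$ and $\kappa(E_2)=0$. If $L=T$, this is Step 1. So assume $L^{\ad}\neq1$.

Since $S$ is central in $L$, conjugation by $E_1$ defines a homomorphism $f:\Gamma\to\Aut(L^{\ad})$. The group $f(\Delta)$ is a quotient of $A$ and is normal in $f(\Gamma)$. A vector of $[\mathfrak l,\mathfrak l]$ fixed by $f(\Delta)$ lies in $\Lie C$ and is centralized by $S$. It therefore lies in $\Lie S$, which is central in $\mathfrak l$, so it is zero. Thus $L^{\ad}$ has a canonical form with respect to $f(\Delta)$. By Theorems \ref{thm:can} and \ref{thm:lift}, this gives a split $k$-form for which $f$ is rational and $\kappa(E(f))=0$.

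A split $k$-form is determined by any one of its $k$-pinnings, and all pinnings are conjugate over $\Qb$. So, after conjugating by $L$, this form is the given $k$-form of $L^{\ad}$. The conjugation does not change $S$, $L$ or $H_L$. Now $E_2/Z(L)\subset L^{\ad}\rtimes\Gamma$ is the image of the rational section defined by $f$, and its preimage in $L^{\simc}\rtimes\Gamma$ is $E(f)$. The claim follows from Lemma \ref{lem:transfer} applied to $H_L$.

\vspace{2mm}
\noindent{\bf Step 3: the group $E_1$.}
Choose lifts $s_x\in E_1$ whose factor set takes values in $S_{\tors}$. They form a torsion lifting for $E_2$, and $b(x)\in S$. Conjugation by $T$ changes neither $S$ nor the factor set. So by Lemma \ref{lem:descent}, after conjugating by $T$ we have
$$\sigma(s_x)=b(x)^{w(\sigma)}s_x\qquad(x\in\Gamma,\ \sigma\in\Gal_k).$$
Hence $E_1=\bigcup_xSs_x$ is defined over $k$, and $\kappa(E_1)=0$.

\vspace{2mm}
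\noindent{\bf Step 4: the group $C$.}
Put $\bar S:=S/(S\cap Z)$, and restrict the extension $E_1/(S\cap Z)$ to $\Delta$. We obtain an extension of $\Delta$ by $\bar S$ with $\kappa=0$, and $\rho$ induces a section $\bar\rho$ of it. By Lemma \ref{lem:kappa}(1), $x\mapsto\sigma(\bar\rho(x))\bar\rho(x)^{-1}$ is a coboundary. But $\Delta$ acts trivially on $\bar S$, so $\bar\rho$ is rational. It follows that $A$ consists of $k$-automorphisms of $G^{\ad}$.

Therefore $C$ is defined over $k$. It contains the split maximal torus $S$, so it is split and $B_C$ is defined over $k$. Finally, $H_1=CE_1$ is defined over $k$, and it is cyclotomic by Step 3.
\end{proof}

\subsection{Arbitrary fields}\label{sub:fields}
We recall the standard rigidity of sections. Over an algebraically closed field in which $|\Gamma|$ is invertible, we have $H^1(\Gamma,\g)=0$ for the action through any section. So every $G$-orbit in the scheme of sections is open, and hence also closed. In particular, the set of orbits does not change under extension of algebraically closed fields.

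\begin{theorem}\label{thm:fields}
Let $\Gamma$ be a finite group of order $n$, and let $k$ be any field containing a primitive $n$-th root of unity. Let $\Gamma$ act by pinned automorphisms on a split connected reductive $k$-group $G$. Let $K\supset k$ be algebraically closed. Then every section $\rho:\Gamma\to G(K)\rtimes\Gamma$ with solvable image in $\Aut(G^{\ad})$ is $G(K)$-conjugate to a section over $k$.
\end{theorem}

\begin{proof}
The group $G$, the action, and the affine scheme $X$ of sections are defined over $\Z$. In characteristic $0$, rigidity reduces us to $K=\Qb$ and $k=\Q(\mu_n)$, where Theorem \ref{thm:main} applies.

In characteristic $\ell>0$, we may likewise assume $K=\bar\F_\ell$ and $k=\F_q$ with $q\equiv1\bmod n$. Since $H^2(\Gamma,\g)=0$, the section $\rho$ lifts to a section $\tilde\rho$ over the Witt vectors $W(K)$. An automorphism of a free $W(K)$-module which has order prime to $\ell$ and trivial reduction is trivial. So $\tilde\rho$ also has solvable image in $\Aut(G^{\ad})$.

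Let $h\in\Z[X]^G$. By the characteristic $0$ case, $h(\tilde\rho)$ lies in $\Q(\mu_n)\subset W(\F_q)[1/\ell]$. Hence $h(\rho)\in\F_q$. So $\rho$ and its $q$-Frobenius conjugate have the same image in $\operatorname{Spec}\Z[X]^G$. By Seshadri's theorem \cite[Theorem 3]{Se77}, two $K$-points with the same image have intersecting orbit closures. The orbits are closed, so the orbit of $\rho$ is Frobenius-stable. It has an $\F_q$-point by Lang's theorem.
\end{proof}

\subsection{Fields of definition of Langlands parameters}
We use the notation of the introduction. A parameter $\varphi$ is \emph{defined over $k\subset\C$} if $\varphi(W_F)\subset{}^LG(k)$ and the morphism $\SL_2\to\widehat G$ is defined over $k$.

\begin{theorem}\label{thm:param}
If $\varphi(W_F)$ is finite of order $n$, then $\varphi$ is $\widehat G(\C)$-conjugate to a parameter defined over $k=\Q(\mu_n)$. The finiteness hypothesis holds for every discrete parameter of a semisimple group.
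\end{theorem}

\begin{proof}
The group $\Gamma:=\varphi(W_F)$ is a finite quotient of $W_F$, so it is solvable. It acts on $\widehat G$ through $\Gal(F'/F)$, and its inclusion in ${}^LG(\C)$ defines a section $\rho$ of $\widehat G\rtimes\Gamma$.

Let $\lambda$ be the restriction of $\varphi$ to the diagonal torus of $\SL_2$. After conjugation, $\lambda$ takes values in the maximal torus of the pinning, and so is defined over $k$. The centralizer of $\lambda$ in $\widehat G\rtimes\Gamma$ contains $\rho(\Gamma)$. By Proposition \ref{prop:levi}, it is a cyclotomic extension of $\Gamma$ by $Z_{\widehat G}(\lambda)$. By rigidity and Theorem \ref{thm:main}, we can make $\rho$ rational without changing $\lambda$.

Now $C:=Z_{\widehat G}(\rho)^\circ$ is defined over $k$ and contains $\varphi(\SL_2)$. Let $(e,h,f)$ be the corresponding $\mathfrak{sl}_2$-triple, and let $\mathfrak c=\bigoplus\mathfrak c_i$ be the grading given by $\lambda$. Since $[\mathfrak c_0,e]=\mathfrak c_2$, the orbit of $e$ under $Z_C(\lambda)$ is open in $\mathfrak c_2$. It therefore contains a $k$-point, and we may assume that $e$ is rational. Then $f$ is rational, being determined by $e$ and $h$. So $\SL_2\to\widehat G$ is defined over $k$.

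Finally, a discrete parameter of a semisimple group has finite centralizer in $\widehat G$. The image of inertia is finite, so some positive power of the image of a Frobenius element lies in this centralizer. Hence $\varphi(W_F)$ is finite.
\end{proof}

\subsection{Failure of the stronger statements}\label{sub:counter}
Both examples below are direct consequences of published computations.

\begin{example}[Non-solvable groups]
The Janko group $J_1$ has an irreducible orthogonal character of degree $56$ with field of values $\Q(\sqrt5)$. Nebe and Parker \cite{NP23} determine its orthogonal discriminant $d\in\Q(\sqrt5)^\times$, whose norm is $11\cdot19$ up to rational squares. Over any field realizing the character, every nondegenerate invariant quadratic form has discriminant $d$ modulo squares.

Suppose that a corresponding homomorphism from $J_1$ to the split group $\SO_{56}$ were defined over a cyclotomic field. The split form has trivial discriminant, so that field would contain $\Q(\sqrt5,\sqrt d)$, which would then be Galois over $\Q$. This forces the norm of $d$ to be a square in $\Q(\sqrt5)$. But neither $209$ nor $5\cdot209$ is a rational square.
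\end{example}

\begin{example}[Order versus exponent]
There is a finite group $\Gamma$ of exponent $4$ for which $H^2(\Gamma,\Qb^\times)$ contains a class $\xi$ of order $8$ \cite{BKW74}. Choose a projective representation $\rho:\Gamma\to\PGL_m(\Qb)$ with class $\xi$. An element $\sigma\in\Gal_\Q$ acts on $H^2(\Gamma,\Qb^\times)=H^2(\Gamma,\mu_\infty)$ by multiplication by $\chi(\sigma)$. If $\chi(\sigma)\equiv5\bmod8$, then $\sigma$ fixes $\Q(\mu_4)$ and moves $\xi$. So no conjugate of $\rho$ is defined over $\Q(\mu_4)$.
\end{example}

\end{document}
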